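\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Th}{\Theta}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\normalsize THE 3-D INVISCID LIMIT UNDER SLIP BOUNDARY CONDITIONS.
THE EXACT RANGE OF CONVERGENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

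\begin{abstract}
For every smooth bounded domain of $\R^3$ and every smooth initial
datum, we find all the spaces $W^{s,q}$, $s\ge0$, $1\le q\le\infty$,
in which the solutions of the Navier-Stokes equations under a slip
condition converge to the Euler solution as the viscosity vanishes.
Convergence holds if and only if $s<2m+1+\frac1q$, where
$m\in\{0,1,\dots,\infty\}$ is an index defined by inviscid equations.
We also obtain the exact rate. Outside this range no subsequence
converges, not even at the final time alone. The result covers both
the condition $\om\times n=0$ and Navier's condition with friction,
and in each case $m=0$ for generic data. Under the first condition
every value of $m$ occurs in every domain. If moreover the boundary
is analytic, $m\ge1$ exactly when the initial vorticity vanishes on it.
\end{abstract}

\section{Introduction}

We study the convergence up to the boundary, as $\nu\to0$, of the
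solutions of the Navier-Stokes equations
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\pa_tu^\nu+u^\nu\cdot\nabla u^\nu-\nu\Delta u^\nu+\nabla\pi^\nu=0,\\
\dv u^\nu=0,\\
u^\nu(0)=a
\end{array}\right.
\end{equation}
in $\Om\times(0,T)$, with the slip conditions
\begin{equation}\label{slip}
u^\nu\cdot n=0,\qquad \curl u^\nu\times n=0\quad\mbox{on }\Ga,
\end{equation}
to the solution of the Euler equations
\begin{equation}\label{eu}
\left\{\begin{array}{l}
\pa_tu+u\cdot\nabla u+\nabla\pi=0,\\
\dv u=0,\qquad u\cdot n=0\ \mbox{ on }\Ga,\\
u(0)=a.
\end{array}\right.
\end{equation}
Here $\Om\subset\R^3$ is bounded, open and connected, with $C^\infty$
boundary $\Ga$ and outward unit normal $n$. We call a field
\emph{solenoidal} if it is divergence free and tangent to $\Ga$. The
datum $a\in C^\infty(\overline\Om)$ is solenoidal, and $T>0$ is any
time such that $u$ is smooth on $[0,T]\times\overline\Om$ (see
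\cite{T} for local existence). We write $\om=\curl u$. The norm of the
Sobolev-Slobodeckij space $W^{s,q}(\Om)$, a H\"older space if
$q=\infty$ and $s$ is not an integer, is denoted by $\|\cdot\|_{s,q}$.

For flat boundaries and compatible data, convergence holds in Sobolev
spaces of any order; see \cite{XX1}, \cite{BCG}. Beir\~ao da Veiga and
Crispo \cite{BC1} discovered that curvature changes the picture. They
exhibited smooth data in a ball, satisfying \eqref{slip}, for which
convergence fails in $L^1(0,T;W^{s,q})$ when $s>1+\frac1q$, and in
$L^1(0,T;W^{2,1})$. In \cite{BC2} they found such data in every domain.
Their argument is that $u$ loses the condition $\om\times n=0$. It
therefore needs a trace theorem, and it gives no information when this
condition persists.

On the positive side, Iftimie and Sueur \cite{IS} constructed the first
boundary layer and proved the rate $\nu^{3/4}$ in $L^2$; see also
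\cite{GK}. Masmoudi and Rousset \cite{MR} obtained uniform conormal and
Lipschitz bounds. Wang, Xin and Zang \cite{WXZ} proved the rates
$\nu^{1/4}$ in $H^1$ and $\nu^{1/2}$ in $L^\infty$. Xiao and Xin
\cite{XX2} and Berselli and Spirito \cite{BS} observed that the
condition $\om=0$ on $\Ga$ persists, and obtained stronger convergence
results for such data, among them the rates $\nu$ in $L^2$ and
$\nu^{1/2}$ in $H^1$.

Our purpose is to decide the question for each smooth datum and each
pair $(s,q)$, with matching upper and lower bounds. The exponent
$1+\frac1q$ of \cite{BC1} turns out to be the first of a sequence of
thresholds $1+\frac1q,\ 3+\frac1q,\ 5+\frac1q,\dots$. No other finite
threshold is possible, and convergence always fails at the threshold
itself.

Two statements in the literature should be compared with our lower
bounds. Theorem 1.1 of the preprint \cite{XX3} asserts the rates
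$\nu^{1-\varepsilon}$ in $L^2$ and $\nu^{1/2-\varepsilon}$ in $H^1$.
We show that generically the rates are exactly $\nu^{3/4}$ and
$\nu^{1/4}$. (The proof in \cite{XX3} applies a trace inequality in
$H^s(\Om)$ for all $s>0$, whereas $s>\frac12$ is needed.) The preprint
\cite{CLQ} asserts convergence in $H^r$, $r>\frac52$, under Navier's
condition. We show that such convergence fails for generic smooth data.

\begin{remark}
Our proofs apply to the more general conditions
\begin{equation}\label{bc}
u^\nu\cdot n=0,\qquad Bu^\nu:=\curl u^\nu\times n+Au^\nu=0
\quad\mbox{on }\Ga,
\end{equation}
where $A$ is a smooth field of symmetric maps of the tangent planes.
Let $S\xi=\pa_\xi n$ be the shape operator. For $v$ tangent to $\Ga$,
differentiation of $v\cdot n=0$ gives
\begin{equation}\label{geo}
n\cdot\pa_\xi v=-\xi\cdot Sv\quad(\xi\mbox{ tangent}),\qquad
(\pa_nv)_{\rm tan}=\curl v\times n-Sv.
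\end{equation}
So Navier's condition
$\frac12\big((\nabla v+\nabla v^T)n\big)_{\rm tan}+\alpha v=0$
corresponds to $A=2(\alpha I-S)$, while \eqref{slip} corresponds to
$A=0$. The strong limit under Navier's condition in curved domains is
left open in \cite{BC1}, \cite{BC2}. Iftimie and Planas \cite{IP} had
observed that $H^2$ convergence cannot hold in general under this
condition. From now on $u^\nu$ solves \eqref{ns}, \eqref{bc}.
\end{remark}

To state the results, set $u_0=u$ and define smooth solenoidal fields
$u_k$, $k\ge1$, by the linearized Euler problems
\begin{equation}\label{hier}
\pa_tu_k+\sum_{i+j=k}u_i\cdot\nabla u_j+\nabla\pi_k=\Delta u_{k-1},
\qquad u_k(0)=0.
\end{equation}
They depend neither on $\nu$ nor on $A$.

\begin{definition}
The \emph{index} $m$ of $a$ on $[0,T]$ is the least $k\ge0$ such that
$Bu_k\not\equiv0$ on $[0,T]\times\Ga$. If there is no such $k$, then
$m=\infty$. For $m<\infty$ we put
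$t_*=\inf\{t:Bu_m(t)\not\equiv0\}\in[0,T)$.
\end{definition}

\begin{theorem}\label{main}
For small $\nu$ the problem \eqref{ns}, \eqref{bc} has a unique strong
solution on $[0,T]$. Let $s\ge0$, $1\le q\le\infty$, and
$$s_*=2m+1+\frac1q,\qquad\gamma=\min\Big\{1,\frac{s_*-s}2\Big\}.$$
Then the following holds, with $c,C>0$ independent of small $\nu$ and
of $t$.
\begin{itemize}
\item[i)] $\|u^\nu(t)-u(t)\|_{s,q}\le C(\nu t)^\gamma$ for $0<t\le T$.
\item[ii)] If $m<\infty$, then for every $t\in(t_*,T]$
$$\liminf_{\nu\to0}\ \nu^{(s-s_*)/2}\,\|u^\nu(t)-u(t)\|_{s,q}>0.$$
\item[iii)] Unless $u^\nu=u$ for all $\nu$, for $s\le s_*$ and
$1\le p\le\infty$ one has
$$c\,\nu^\gamma\le\|u^\nu-u\|_{L^p(0,T;W^{s,q})}\le C\nu^\gamma .$$
\end{itemize}
\end{theorem}

As a consequence we obtain the range of convergence.

\begin{theorem}\label{range}
For $s\ge0$ and $1\le q\le\infty$ the following are equivalent.
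\begin{itemize}
\item[a)] $s<2m+1+\frac1q$.
\item[b)] $u^\nu\to u$ in $C([0,T];W^{s,q})$.
\item[c)] $u^\nu\to u$ in $L^1(0,T;W^{s,q})$ along some sequence $\nu\to0$.
\item[d)] $u^\nu(T)\to u(T)$ in $W^{s,q}$ along some sequence $\nu\to0$.
\end{itemize}
\end{theorem}

These two theorems require no compatibility condition, not even
$Ba=0$. The next two concern the value of the index. We call $a$
\emph{admissible} if $Ba=0$; otherwise $m=t_*=0$. Let $X(t,y)$ be the
flow of $u$, let $d(x)=\operatorname{dist}(x,\Ga)$, and let
$\ell\in\{0,1,\dots,\infty\}$ be the supremum of the integers $j$ such
that $\curl a=O(d^j)$.

\begin{theorem}\label{index}
Let $A=0$, and let $a$ be admissible.
\begin{itemize}
\item[i)] One has $m\ge1$ if and only if $n(X(t,y))=n(y)$ for all
$t\in[0,T]$ and all $y\in\Ga$ with $\curl a(y)\ne0$. Suppose that the
Gaussian curvature is nonzero on a dense subset of $\Ga$, as is the
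case if $\Ga$ is analytic. Then $m\ge1$ if $\curl a=0$ on $\Ga$, and
$m=t_*=0$ otherwise.
\item[ii)] If $\ell=\infty$, then $m=\infty$. If $\ell=2k\ge2$, then
$m=k$ and $t_*=0$. If $\ell=2k-1$, then $m\ge k$; if in addition
$(\Delta^k\curl a)\times n\not\equiv0$ on $\Ga$, then $m=k$ and $t_*=0$.
\item[iii)] In every $\Om$, each of the values $0,1,\dots,\infty$ is
the index of an admissible datum.
\end{itemize}
\end{theorem}

\begin{theorem}\label{generic}
For every $\Om$ and every $A$ there is a subset of the admissible data,
open and dense in the $C^\infty$ topology, on which $m=t_*=0$ however
small $T$ is. If $A\not\equiv0$, it contains data with compact support
in $\Om$.
\end{theorem}

\begin{remark}
In the setting of \cite{BC1}, the ball with $A=0$, there is thus an
alternative. If $\curl a\not\equiv0$ on $\Ga$, convergence holds
exactly for $s<1+\frac1q$. For instance, $u^\nu$ is bounded in
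$L^\infty(0,T;H^{3/2})$, but converges in $H^{3/2}$ at no positive
time. If $\curl a=0$ on $\Ga$, convergence holds for all
$s<3+\frac1q$, and this range is optimal for that class of data.

We do not obtain a formula for $m$ in terms of $a$ alone in all cases.
In particular, for odd $\ell=2k-1$ and
$(\Delta^k\curl a)\times n\equiv0$ one has to return to \eqref{hier}.
When $A\not\equiv0$, no formula involving only the values of $a$ near
$\Ga$ can exist: compare $a=0$ with the compactly supported data of
Theorem \ref{generic}.
\end{remark}

\emph{Plan of the paper}: Section \ref{red} reduces the study of
$u^\nu$ to the construction of approximate solutions, which is carried
out in Section \ref{app}. Theorems \ref{main} and \ref{range} are
proved in Section \ref{conv}, and Theorems \ref{index} and
\ref{generic} in Section \ref{ex}.

\section{Reduction to the construction of approximate solutions}\label{red}

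We use the classical strategy of approximating to very high order; see
for instance \cite{GG}. Higher order layers under Navier's condition
appear in \cite{LSZ}, in a control problem. Here the compatibility
conditions at $t=0$ may fail, and for this reason we expand in powers of
$$\de=\sqrt{\nu t}$$
rather than $\sqrt\nu$. We always assume $\nu\le\min\{1,1/T\}$, so that
$\de\le1$. Unless otherwise stated, constants do not depend on $\nu$
or $t$.

Let $\PP$ be the Leray projection onto the solenoidal fields
$L^2_\sigma$. It is bounded in each $H^k$. On $V=H^1\cap L^2_\sigma$ set
$$\mathfrak a(v,\phi)=\int_\Om\curl v\cdot\curl\phi+\int_\Ga Av\cdot\phi .$$
By the div-curl and trace inequalities there is $c_0$ such that
$\mathfrak a(v,v)+c_0\|v\|_{L^2}^2$ is equivalent to $\|v\|_{H^1}^2$
on $V$. Moreover
\begin{equation}\label{green}
-\int_\Om\Delta v\cdot\phi=\mathfrak a(v,\phi)-\int_\Ga Bv\cdot\phi,
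\qquad v\in V\cap H^2,\ \phi\in V.
\end{equation}
We need the standard regularity theorem for the Stokes system with slip
conditions (\cite{SS}, \cite{BV}, and \cite{ADN} for higher orders).
If $v\in V$, $f\in H^k$, $k\ge0$, and
$\mathfrak a(v,\phi)=\int_\Om f\cdot\phi$ for all $\phi\in V$, then
$v\in H^{k+2}$, $Bv=0$, and
\begin{equation}\label{stokes}
\|v\|_{H^{k+2}}\le C_k(\|f\|_{H^k}+\|v\|_{H^1}).
\end{equation}
A strong solution on $[0,T']$ is one in
$C([0,T'];V)\cap L^2(0,T';H^2)$. It is unique, by the usual energy
estimate. A very rough bound on its derivatives will be enough.

\begin{lemma}\label{rough}
A strong solution exists locally in time. Suppose that it exists on
$[0,T']$, $T'\le T$, with $\|u^\nu\|_{H^1}\le L$. Then it extends beyond
$T'$, it is smooth for $t>0$, and
$$\|u^\nu(t)\|_{H^k}\le C\de^{-M_k},\qquad 0<t\le T'.$$
Here $M_k\ge k$ depends only on $k$, and $C$ only on $k,L,T,\Om,A$.
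\end{lemma}

\begin{proof}
The field $v(\sigma)=\nu^{-1}u^\nu(\sigma/\nu)$ solves the problem with
viscosity one. We apply the method of Fujita and Kato \cite{FK} in
complex time. Let $\Lambda$ be the positive self-adjoint operator in
$L^2_\sigma$ given by $\mathfrak a+c_0$, and let $Y=D(\Lambda^{5/8})$.
Then $D(\Lambda^{1/2})=V$. By \eqref{stokes} and interpolation,
$Y\subset H^{5/4}\subset L^{12}\cap W^{1,12/5}$. Hence
$\|v\cdot\nabla w\|_{L^2}\le C\|v\|_Y\|w\|_Y$. The semigroup
$E(\sigma)=e^{-\sigma(\Lambda-c_0)}$ satisfies
$\|\Lambda^\theta E(\sigma)\|\le C|\sigma|^{-\theta}$,
$0\le\theta\le1$, in the sector $|\arg\sigma|<\pi/4$,
$0<|\sigma|<\sigma_0\le1$.

Suppose $\|v(0)\|_{H^1}\le R$, with $R\ge1$, and consider
$$v(\sigma)=E(\sigma)v(0)
-\int_0^\sigma E(\sigma-\sigma')\,\PP(v\cdot\nabla v)(\sigma')\,d\sigma'$$
among holomorphic $Y$-valued functions on the sector, with the norm
$\sup|\sigma|^{1/8}\|v(\sigma)\|_Y$. The first term has norm at most
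$CR$, and the bilinear map has norm at most $C\sigma_0^{1/4}$. For
$\sigma_0=cR^{-4}$ the contraction principle gives a solution. It is
strong, because $\|v\cdot\nabla v\|_{L^2}\le CR^2\sigma^{-1/4}$ is
square integrable. By Cauchy's inequalities,
$$\|\pa_\sigma^jv(\sigma)\|_Y\le C_jR\,\sigma^{-j-1/8},
\qquad 0<\sigma\le\sigma_0/2.$$
Apply \eqref{stokes} to $\pa_\sigma^jv$, with
$f=-\pa_\sigma^{j+1}v-\pa_\sigma^j(v\cdot\nabla v)$. This first bounds
all time derivatives in $H^2$. Once they are bounded in $H^k$, $k\ge2$,
it bounds them in $H^{k+1}$. Each bound is a polynomial in $R$ and
$1/\sigma$.

Finally take $R=1+L/\nu$ and $\sigma=\min\{\de^2,\sigma_0/2\}$, and
start the construction at time $\de^2-\sigma$. By uniqueness we obtain
a bound on $v(\de^2)=\nu^{-1}u^\nu(t)$. Since $R+1/\sigma\le C\de^{-8}$,
the lemma follows.
\end{proof}

Write $\N(U)=\pa_tU+U\cdot\nabla U-\nu\Delta U$. An \emph{approximate
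solution of order} $N\ge1$ is a family of solenoidal fields $U_N$,
depending on $\nu$ and smooth on $(0,T]\times\overline\Om$, such that
\begin{equation}\label{approx}
\begin{gathered}
|U_N-u|\le C\de,\qquad|\nabla^kU_N|\le C_k\de^{1-k}\quad(k\ge1),\\
|t\N(U_N)-\nabla P|\le C\de^{N+1},\qquad|BU_N|\le C\de^N,
\end{gathered}
\end{equation}
for some scalar function $P$.

\begin{proposition}\label{stab}
Suppose that approximate solutions $U_N$ exist for all large $N$. Then
for small $\nu$ the strong solution exists on $[0,T]$. Moreover, given
$j$ and $k$, for $N$ large enough
$$\|u^\nu(t)-U_N(t)\|_{C^k(\overline\Om)}\le C\de^j,\qquad0<t\le T.$$
\end{proposition}

\begin{proof}
Let $r=u^\nu-U_N$. As long as $u^\nu$ exists, \eqref{green} gives
$$\frac12\frac d{dt}\|r\|_{L^2}^2+\nu\,\mathfrak a(r,r)=
-\int_\Om\big(r\cdot\nabla U_N+\N(U_N)-t^{-1}\nabla P\big)\cdot r
-\nu\int_\Ga BU_N\cdot r .$$
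Since $\de^{N+1}/t\le\de^{N-1}$, the trace inequality and
\eqref{approx} yield
$\frac d{dt}\|r\|^2_{L^2}\le C\|r\|^2_{L^2}+C\de^{2N-2}$. Also
$r(t)\to0$ in $L^2$ as $t\to0$. Thus $\|r(t)\|_{L^2}\le C\de^{N-1}$.
On any interval $[0,T']$ where $\|u^\nu\|_{H^1}\le L$, Lemma
\ref{rough} then gives
\begin{equation}\label{rk}
\|r\|_{H^k}\le C\|r\|_{L^2}^{1/2}\|r\|_{H^{2k}}^{1/2}
\le C\de^{(N-1-M_{2k})/2}.
\end{equation}
Fix one $N\ge M_2+3$, and set
$L=2+\|a\|_{H^1}+\sup_{\nu,t}\|U_N\|_{H^1}$. For small $\nu$,
\eqref{rk} with $k=1$ improves the bound $L$ to $L-1$. By continuation
we may take $T'=T$. Now \eqref{rk} holds on $(0,T]$ for all $k$ and all
large $N$, and Sobolev's embedding concludes the proof.
\end{proof}

\section{The approximate solutions}\label{app}

Fix $\rho>0$ such that $d$ and the nearest point projection
$y(x)\in\Ga$ are smooth for $d\le2\rho$. In this collar extend $n$ as
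$-\nabla d$. Let $\chi$ be a smooth function of $d$, equal to $1$ near
$\Ga$ and to $0$ for $d\ge\rho$.

A smooth function $f(t,x)$, with $0<t\le T$ and $x\in\overline\Om$ or
$x\in\Ga$, is called \emph{tame} if all the derivatives
$(t\pa_t)^i\pa_x^\alpha f$ are bounded. A \emph{profile} is a smooth
function $F(t,x,Z)$, $Z\ge0$, which vanishes for $d(x)\ge\rho$ and for
which all the functions
$$Z^l(t\pa_t)^i\pa_x^\alpha\pa_Z^kF$$
are bounded. Tame functions and profiles do not depend on $\nu$. A
profile given only for $x\in\Ga$ is extended as $\chi F(t,y(x),Z)$. We
set $\ev F(t,x)=F(t,x,d(x)/\de)$, so that
\begin{equation}\label{der}
\begin{gathered}
t\pa_t\big(\de^j\ev F\big)=
\de^j\big\langle(t\pa_t+\tfrac j2-\tfrac Z2\pa_Z)F\big\rangle,\\
\nabla\ev F=\ev{\nabla_xF}-\de^{-1}n\,\ev{\pa_ZF}.
\end{gathered}
\end{equation}
Each step of the construction requires the solution of two linear
problems, one in the interior and one in the layer.

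\begin{lemma}\label{inner}
Let $j\ge1$ and let $f$ be a tame vector field. There is a tame
solenoidal field $v$ such that
$$(t\pa_t+\tfrac j2)v+t\,\PP(u\cdot\nabla v+v\cdot\nabla u)=\PP f.$$
Further, the problems \eqref{hier} have unique smooth solutions, and
\begin{equation}\label{taylor}
u_k=\frac{t^k}{k!}(\PP\Delta)^ka+O(t^{k+1})
\quad\mbox{in }C^\infty(\overline\Om).
\end{equation}
In particular, $t^{-k}u_k$ is tame.
\end{lemma}

\begin{proof}
The bracket $[u,w]=u\cdot\nabla w-w\cdot\nabla u$ of two solenoidal
fields is solenoidal, a fact also used in \cite{XX3}. So the linearized
Euler problem with force $f_1$ reads
$$\pa_tw+[u,w]+2\PP(w\cdot\nabla u)=\PP f_1,\qquad w(0)=0.$$
The propagator of $\pa_t+[u,\cdot\,]$ is the push-forward by the flow
of $u$. It is uniformly bounded in $H^k\cap L^2_\sigma$, and
$w\mapsto\PP(w\cdot\nabla u)$ is a bounded perturbation. Duhamel's
formula gives a unique solution, with
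$\|w(t)\|_{H^k}\le C_k\int_0^t\|f_1\|_{H^k}$ for all $k$. For
$f_1=t^{j/2-1}f$, the field $v=t^{-j/2}w$ is bounded in every $H^k$ and
solves the stated equation. That equation then bounds $(t\pa_t)^iv$, by
induction on $i$.

The same construction solves \eqref{hier}. If \eqref{taylor} holds for
the indices below $k$, the projected force in the equation for $u_k$
is $\frac{t^{k-1}}{(k-1)!}(\PP\Delta)^ka+O(t^k)$. Hence $u_k=O(t^k)$,
and integration of the equation in time gives \eqref{taylor}.
\end{proof}

Put $b=(u\cdot\nabla d)/d$. This function is smooth in the collar and
equals $n\cdot\pa_nu$ on $\Ga$. Denote by $\nabla_\xi$ the covariant
derivative on $\Ga$. For a tangent profile $\Th$ on $\Ga$ define
$$\mathcal H_j\Th=\big(t\pa_t+\tfrac j2-\tfrac Z2\pa_Z-\pa_Z^2\big)\Th
+t\big(\nabla_u\Th+\nabla_\Th u+bZ\pa_Z\Th\big).$$
This is the boundary layer operator of \cite{IS}, written in
self-similar variables.

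\begin{lemma}\label{layer}
Let $j\ge1$. Let $F$ be a tangent profile and $g$ a tame tangent field
on $\Ga$. There is a tangent profile $\Th$ on $\Ga$ such that
\begin{equation}\label{lay}
\mathcal H_j\Th=F,\qquad\pa_Z\Th|_{Z=0}=g.
\end{equation}
If $F=0$ and $\Th(t_1)\equiv0$ for some $t_1\in(0,T]$, then $g=0$ on
$(0,t_1]\times\Ga$.
\end{lemma}

\begin{proof}
For $y\in\Ga$ let $\Phi(t,y):T_y\Ga\to T_{X(t,y)}\Ga$ be the
fundamental solution of the linear equation
$\frac{D\xi}{dt}+\nabla_\xi u=0$ along $X(\cdot,y)$. Set
$$J(t,y)=\exp\Big(-\int_0^tb(t',X(t',y))\,dt'\Big),\qquad
\tau(t,y)=\int_0^tJ(t',y)^2\,dt'.$$
Introduce new unknowns $h$ and $H$, with values in $T_y\Ga$, by
\begin{gather*}
t^{j/2}\,\Th\big(t,X(t,y),z/\sqrt t\big)=\Phi(t,y)\,h(\tau,y,Jz),\\
h(\tau,y,\eta)=\tau^{j/2}H(\tau,y,\eta/\sqrt\tau).
\end{gather*}
The functions $J$ and $\tau/t$ are smooth and positive on
$[0,T]\times\Ga$, and $\Phi$ is smooth and invertible. Hence $\Th$ is a
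profile if and only if $H$ satisfies the bounds of a profile, with
$\tau\pa_\tau$ in place of $t\pa_t$, for $0<\tau\le\tau(T,y)$. Since
$\pa_tJ=-bJ$, the problem \eqref{lay} becomes
\begin{equation}\label{heat}
\begin{gathered}
\pa_\tau h-\pa_\eta^2h=t^{j/2-1}J^{-2}\Phi^{-1}F
=:\tau^{j/2-1}G(\tau,y,\eta/\sqrt\tau),\\
\pa_\eta h|_{\eta=0}=t^{(j-1)/2}J^{-1}\Phi^{-1}g=:g_1(\tau,y),
\end{gathered}
\end{equation}
where $G$ satisfies the bounds of a profile.

To prove existence we may assume $g=0$, after subtracting $gZe^{-Z}$
from $\Th$. Let
$$\mathcal G_\sigma(Z,Z')=(4\pi\sigma)^{-1/2}
\big(e^{-(Z-Z')^2/4\sigma}+e^{-(Z+Z')^2/4\sigma}\big)$$
be the Neumann heat kernel. Duhamel's formula reads
$$H(\tau,y,Z)=\int_0^1\theta^{j/2-1}\int_0^\infty
\mathcal G_{1-\theta}(Z,Z')\,G(\theta\tau,y,Z'/\sqrt\theta)\,dZ'\,d\theta.$$
The last factor is $O((1+Z')^{-l})$ for every $l$, uniformly in
$\theta$, and $\theta^{j/2-1}(1-\theta)^{-1/2}$ is integrable. Therefore
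$H$ and $\pa_ZH$ are $O((1+Z)^{-l})$. The same is true after applying
any number of the operators $\tau\pa_\tau$ and $\pa_y$, which fall on
$G$. Higher $Z$-derivatives are estimated inductively from
$\pa_Z^2H=(\tau\pa_\tau+\frac j2-\frac Z2\pa_Z)H-G$. So $\Th$ is a
profile.

Now let $F=0$, with $g$ arbitrary. The cosine transform of
\eqref{heat} gives
$$\int_0^\infty h(\tau,y,\eta)\cos(\kappa\eta)\,d\eta
=-\int_0^\tau e^{-\kappa^2(\tau-\sigma)}g_1(\sigma,y)\,d\sigma .$$
If $\Th(t_1)\equiv0$, the left side vanishes at $\tau=\tau(t_1,y)$ for
all $\kappa$ and $y$. The Laplace transform is injective, so
$g_1(\cdot,y)=0$ on $(0,\tau(t_1,y)]$.
\end{proof}

The last assertion says that a layer, once created, never disappears.
It is akin to the lack of null controllability of the heat equation on
a half-line \cite{MZ}.

Let $\E_j$ be the set of finite sums
$\sum_{i\ge j}\de^i(f_i+\ev{F_i})$, with $f_i$ tame and $F_i$ profiles.
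Let $\E_j^{\rm tan}$ consist of the vector fields of this form for
which $f_j$ and $F_j$ are tangent when $x\in\Ga$. It contains the
vector fields in $\E_{j+1}$. We use three rules.
\begin{itemize}
\item[(R1)] $\E_i\E_j\subset\E_{i+j}$, and the operators $t\pa_t$ and
$\de\nabla$ preserve $\E_j$.
\item[(R2)] If a profile $F$ vanishes for $x\in\Ga$, then $\ev F\in\E_1$.
\item[(R3)] If $w\in\E_i^{\rm tan}$, then $w\cdot\nabla$ maps $\E_j$
into $\E_{i+j}$.
\end{itemize}
The first follows from \eqref{der}, and the second from
$\ev F=\de\ev{ZF/d}$. For the third, the only term of
$w\cdot\nabla\ev G$ not covered by (R1) is
$-\de^{i-1}\ev{((f_i+F_i)\cdot n)\,\pa_ZG}$, and (R2) applies to it.

Next we make the layers solenoidal. Given a tangent profile $\Th$ on
$\Ga$, let $\Psi=-n\times\int_Z^\infty\Th\,dZ'$. Let $\varphi$ be the
harmonic function of mean zero with
$\pa_n\varphi=n\cdot\curl_x\Psi|_{Z=0}$. It exists because a curl has
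zero flux through $\Ga$, and it is tame by elliptic regularity. The field
$$\mathcal C\Th:=\curl(\de\ev\Psi)-\de\nabla\varphi
=\ev\Th+\de\big(\ev{\curl_x\Psi}-\nabla\varphi\big)$$
is solenoidal. By \eqref{der},
\begin{equation}\label{corr}
\mathcal C\Th-\ev\Th\in\E_1,\qquad
B\,\mathcal C\Th+\de^{-1}\pa_Z\Th|_{Z=0}\in\E_0|_\Ga .
\end{equation}

\begin{proposition}\label{exp}
Let $\mu$ be an integer with $0\le\mu\le m$. Let $\Th_*$ be the profile
given by Lemma \ref{layer} for $j=2\mu+1$, $F=0$ and
$g=t^{-\mu}Bu_\mu$. For each $N\ge2\mu+1$ there is an approximate
solution of order $N$ such that
\begin{equation}\label{UN}
U_N-\sum_{k=0}^\mu\nu^ku_k-\de^{2\mu+1}\ev{\Th_*}\in\E_{2\mu+2}.
\end{equation}
\end{proposition}

\begin{proof}
We construct solenoidal fields $U_j$ and scalars $P_j$, $j\ge2\mu$, with
\begin{equation}\label{ind}
U_j-u\in\E_1^{\rm tan},\qquad t\N(U_j)-\nabla P_j\in\E_{j+1},\qquad
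BU_j\in\E_j|_\Ga .
\end{equation}
For $j=N$ these properties imply \eqref{approx}.

Start from $U_{2\mu}=\sum_{k\le\mu}\nu^ku_k$. By Lemma \ref{inner},
$\nu^ku_k$ is $\de^{2k}$ times a tame field. By \eqref{hier}, up to a
gradient,
$$t\N(U_{2\mu})=t\sum_{\substack{i,k\le\mu\\ i+k>\mu}}
\nu^{i+k}u_i\cdot\nabla u_k-\de^2\nu^\mu\Delta u_\mu\in\E_{2\mu+2}.$$
Since $\mu\le m$, we also have $BU_{2\mu}=\de^{2\mu}t^{-\mu}Bu_\mu$.

Suppose that $U_{j-1}$ has been constructed. Write
\begin{gather*}
t\N(U_{j-1})-\nabla P_{j-1}\equiv\de^j(f+\ev F)\pmod{\E_{j+1}},\\
BU_{j-1}\equiv\de^{j-1}g\pmod{\E_j|_\Ga},
\end{gather*}
with $g$ tame and tangent. Let $v$ be given by Lemma \ref{inner} with
force $-f$. Let $\Th$ be given by Lemma \ref{layer} with data
$-(F|_\Ga)_{\rm tan}$ and $g$. Set
$$U_j=U_{j-1}+w,\qquad w=\de^j(v+\mathcal C\Th)\in\E_j^{\rm tan}.$$
The first property in \eqref{ind} is clear, and the third follows from
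\eqref{corr}. To check the second, put $U'=U_{j-1}-u$ and
$\mathcal Lw=t\pa_tw+t(u\cdot\nabla w+w\cdot\nabla u)-\de^2\Delta w$. Then
$$t\N(U_j)=t\N(U_{j-1})+\mathcal Lw
+t\,(U'\cdot\nabla w+w\cdot\nabla U'+w\cdot\nabla w).$$
The last group belongs to $\E_{j+1}$, by (R3). The operator
$\mathcal L$ preserves $\E_{j+1}$, by (R1) and (R3). So in
$\mathcal Lw$ we may replace $w$ by $\de^j(v+\ev\Th)$. The choice of
$v$ cancels $\de^jf$ up to a gradient. Modulo gradients and $\E_{j+1}$,
what remains is $\de^j\ev G$, where
$$G=F+\big(t\pa_t+\tfrac j2-\tfrac Z2\pa_Z-\pa_Z^2\big)\Th
+t\big(u\cdot\nabla_x\Th+\Th\cdot\nabla u+bZ\pa_Z\Th\big).$$
For $x\in\Ga$ the tangential part of $G$ is
$F_{\rm tan}+\mathcal H_j\Th=0$. Hence, by (R2) and \eqref{der},
$$\de^j\ev G\equiv\de^j\ev{(G\cdot n)\,n}\equiv
\nabla\Big(\de^{j+1}\Big\langle\int_Z^\infty G\cdot n\,dZ'\Big\rangle\Big)
\pmod{\E_{j+1}}.$$
This proves \eqref{ind}. At the first step, $j=2\mu+1$, we take
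$f=F=0$, so that $v=0$ and $\Th=\Th_*$. This gives \eqref{UN}.
\end{proof}

\section{The range of convergence}\label{conv}

For $0\le s_0<s_1$, $0<\theta<1$ and $1\le q\le\infty$ one has (see
\cite{BM})
\begin{equation}\label{gn}
\|f\|_{(1-\theta)s_0+\theta s_1,\,q}\le
C\,\|f\|_{s_0,q}^{1-\theta}\,\|f\|_{s_1,q}^\theta .
\end{equation}
Every profile satisfies
\begin{equation}\label{size}
\|\ev F\|_{s,q}\le C\de^{1/q-s},\qquad s\ge0.
\end{equation}
For integer $s$ this follows from \eqref{der} by integration along the
normals. The general case follows from \eqref{gn}.

\begin{proof}[Proof of Theorem \ref{main}]
Existence follows from Propositions \ref{stab} and \ref{exp}. Set
$e=u^\nu-u$. The same propositions, together with \eqref{size}, give
\begin{equation}\label{key}
\Big\|e-\sum_{k=1}^\mu\nu^ku_k-\de^{2\mu+1}\ev{\Th_*}\Big\|_{s,q}
\le C\de^{2\mu+2}\big(1+\de^{1/q-s}\big)
\end{equation}
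for each integer $0\le\mu\le m$ and all $s,q$. Consequently
$\|e\|_{s,q}\le C(\de^2+\de^{2\mu+1+1/q-s})$. We obtain i) by taking
$\mu=m$ if $m<\infty$, and $\mu$ large otherwise.

To prove ii), take $\mu=m$ and fix $t\in(t_*,T]$. Constants may now
depend on $t$. By Lemma \ref{layer}, $\Th_*(t)\not\equiv0$. Since
$\Th_*$ decays as $Z\to\infty$, no derivative $\pa_Z^k\Th_*(t)$
vanishes identically. Fix an integer $k>\max\{s,s_*\}$. Differentiating
$k$ times along the normals, in the region where $\chi=1$, we find
$$\liminf_{\nu\to0}\ \de^{k-1/q}\|\ev{\Th_*}(t)\|_{k,q}
\ge c\,\|\pa_Z^k\Th_*(t)\|_{L^q(\Ga\times\R_+)}>0.$$
By \eqref{key}, $\|e-\de^{2m+1}\ev{\Th_*}\|_{k,q}\le C\de^{s_*+1-k}$.
Thus $\|e(t)\|_{k,q}\ge c\de^{s_*-k}$ for small $\nu$. Define
$\theta\in(0,1)$ by $k=(1-\theta)s+\theta(k+1)$. Then \eqref{gn} and
i) yield
$$c\,\de^{s_*-k}\le C\,\|e(t)\|_{s,q}^{1-\theta}\,\de^{\theta(s_*-k-1)},$$
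that is, $\|e(t)\|_{s,q}\ge c\de^{s_*-s}$. This proves ii).

The upper bound in iii) follows from i). It suffices to prove the lower
bound for $p=1$. If $\gamma=(s_*-s)/2$, it follows from ii) and Fatou's
lemma. Otherwise $\gamma=1$ and $s_*>2$, so $m\ge1$. Then \eqref{key}
with $\mu=1$ shows that $e/\nu\to u_1$ uniformly on
$[0,T]\times\overline\Om$, and the lower bound follows if
$u_1\not\equiv0$. If $u_1\equiv0$, then $\Delta u$ is a gradient by
\eqref{hier}. Since also $Bu=0$, the field $u$ solves \eqref{ns},
\eqref{bc} for every $\nu$, and $u^\nu=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
If a) holds, then $\gamma>0$, and Theorem \ref{main} i) gives b),
including the continuity at $t=0$. Clearly b) implies c) and d). If a)
fails, then $m<\infty$ and
$\liminf_{\nu\to0}\|u^\nu(t)-u(t)\|_{s,q}>0$ for all $t\in(t_*,T]$.
This excludes d) and, by Fatou's lemma, c).
\end{proof}

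\section{The index and the counter-examples}\label{ex}

\begin{proof}[Proof of Theorem \ref{index}]
i) On $\Ga$ write $\om=\zeta+\lambda n$, with $\zeta$ tangent. Then
$\zeta(0)=0$, and $m\ge1$ means $\zeta\equiv0$. Along a trajectory on
$\Ga$ we have $\dot n=Su$ and $\dot\zeta\cdot n=-\zeta\cdot Su$. By
\eqref{geo}, the vorticity equation reads
$$\dot\om=\om\cdot\nabla u=\nabla_\zeta u-(\zeta\cdot Su)\,n
+\lambda\,(\zeta\times n-Su+bn).$$
Its normal and tangential parts are
\begin{equation}\label{ode}
\dot\lambda=b\lambda,\qquad
\frac{D\zeta}{dt}=\nabla_\zeta u+\lambda\,\zeta\times n-2\lambda Su.
\end{equation}
At $t=0$ the second equation reduces to the main identity of
\cite{BC2}. It is linear in $\zeta$, so $\zeta\equiv0$ if and only if
$\lambda Su=\lambda\dot n\equiv0$. By the first equation, $\lambda$
vanishes on the trajectory issuing from $y$ either always or never,
according to whether $\curl a(y)=0$ or not. This proves the first
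assertion. In particular, $m\ge1$ if $\curl a=0$ on $\Ga$.

For the converse we argue as in \cite{BC2}. Suppose that $\lambda(0)$
and $\det S$ are both nonzero on a nonempty open subset of $\Ga$. The
field $a$ cannot vanish identically there, because $\lambda(0)$ is its
surface curl. Hence
\begin{equation}\label{first}
\pa_t\zeta|_{t=0}=-2\lambda(0)\,Sa\not\equiv0,
\end{equation}
and $m=t_*=0$. Such an open set exists if $\curl a\not\equiv0$ on $\Ga$
and $\{\det S\ne0\}$ is dense. Finally, each component of $\Ga$ is
compact, and so has a point where $\det S>0$. Therefore the density
hypothesis holds if $\Ga$ is analytic.

ii) The fields $\om_k=\curl u_k$ satisfy
$$\pa_t\om_k+[u,\om_k]=\Delta\om_{k-1}-\sum_{i=1}^k[u_i,\om_{k-i}],$$
with zero right side if $k=0$. Suppose $\curl a=O(d^l)$, with $l$
finite. We claim that $\om_k=O(d^{l-2k})$ whenever $2k<l$. On smooth
fields, $\Delta$ lowers the order of vanishing on $\Ga$ by at most two.
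The operator $[u_i,\cdot\,]$ does not lower it, because $u_i$ is
tangent. So, by induction, the right side is $O(d^{l-2k})$. Since
$d(X(t,x))$ is comparable to $d(x)$, integration along the trajectories
proves the claim. Hence $m\ge\ell/2$.

Now let $\ell=2k$ or $\ell=2k-1$, with $k\ge1$, so that $m\ge k$. By
\eqref{taylor},
$$Bu_k=\frac{t^k}{k!}\,(\Delta^k\curl a)\times n+O(t^{k+1}).$$
Thus $m=k$ and $t_*=0$ if $(\Delta^k\curl a)\times n\not\equiv0$. This
condition is automatic when $\ell=2k$. Indeed, near $\Ga$ write
$\curl a=d^{2k}\beta$, with $\beta$ smooth and $\beta|_\Ga\not\equiv0$.
From $\dv\curl a=0$ we get $\beta\cdot n=0$ on $\Ga$, while
$\Delta^k\curl a=(2k)!\,\beta$ there.

iii) Extend functions and fields on $\Ga$ as constants along the
normals. For a tangent field $\xi$ and an integer $l\ge0$ set
$a_{l,\xi}=\curl(\chi d^{l+2}\xi)$. This field vanishes on $\Ga$, and
$$\curl a_{l,\xi}=-(l+2)(l+1)\,d^l\xi+O(d^{l+1}).$$
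If $\xi\not\equiv0$ and $k\ge1$, then $a_{2k,\xi}$ is admissible and
has index $k$. Compactly supported data have index $\infty$. For the
index $0$, choose $\psi\in C^\infty(\Ga)$ with $\Delta_\Ga\psi\ne0$ at
a point where $\det S\ne0$. The field
$a'=\curl(\chi\psi n)=\chi\nabla\psi\times n$ is solenoidal, and
$n\cdot\curl a'=-\Delta_\Ga\psi$. Then $a=a'+a_{0,\xi}$, with
$\xi=\frac12(\curl a')_{\rm tan}$, is admissible and satisfies
\eqref{first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
On the linear space of admissible data consider the continuous
quadratic map
$$Q(a)=\pa_tBu|_{t=0}=-B\,\PP(a\cdot\nabla a)\in C(\Ga;\R^3).$$
The set $\{Q\ne0\}$ is open, and $m=t_*=0$ on it. If it contains one
element $a'$, it is dense, because $Q(a+\varepsilon a')$ is a
polynomial in $\varepsilon$ with leading coefficient $Q(a')$. For $A=0$
such an element has just been constructed. It remains to find one with
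compact support when $A\not\equiv0$.

Let $a\in C_c^\infty(\Om)$ be divergence free, and write
$\PP(a\cdot\nabla a)=a\cdot\nabla a+\nabla\pi$. Then
$Q(a)=-A\nabla\pi$. Given a smooth tangent field $\xi$, let $h$ be a
harmonic function with $\pa_nh=\dv_\Ga(A\xi)$. Integrating by parts,
we get
\begin{equation}\label{dual}
\int_\Ga Q(a)\cdot\xi=\int_\Ga\pi\,\pa_nh=\int_\Om\nabla\pi\cdot\nabla h
=\int_\Om\nabla^2h(a,a).
\end{equation}
Each nonempty open subset of $\{A\ne0\}$ supports a field $\xi$ with
$\dv_\Ga(A\xi)\not\equiv0$. This follows from
$\dv_\Ga(\psi A\xi)=\psi\dv_\Ga(A\xi)+A\xi\cdot\nabla\psi$, with a
suitable cut-off $\psi$. So the functions $\dv_\Ga(A\xi)$ form an
infinite dimensional space, and we may fix $\xi$ such that $h$ is not
affine. Choose $x_0\in\Om$ and a unit vector $e$ with
$\nabla^2h(x_0)(e,e)\ne0$.

Take $a=e\times\nabla\phi$, where $\phi$ is smooth, radial about $x_0$,
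supported in the ball of radius $\varepsilon$, and normalized by
$\|\nabla\phi\|_{L^2}^2=3$. Then $\dv a=0$ and
$\int_\Om a\otimes a=I-e\otimes e$. Since $\Delta h=0$, the last
integral in \eqref{dual} equals
$-\nabla^2h(x_0)(e,e)+O(\varepsilon)$. Hence $Q(a)\ne0$ for small
$\varepsilon$.
\end{proof}

\end{document}
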